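# Associativity of Compositional Rewriting via Multi-Initial Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the associativity theorem of Behr, Harmer and Krivine for compositional rewriting double categories. Each of the two ways of nesting the composition of three rules yields a multi-initial family in one and the same category of derivation traces. Such a family is unique up to unique isomorphism, and the theorem follows. The proof works directly from the axioms and uses neither pullbacks nor coends. The concurrency theorem is obtained along the way.

**Keywords:** categorical rewriting, double categories, rule composition, multi-initial families

## 1. Introduction

This paper gives an elementary proof of the associativity theorem for the *compositional rewriting double categories (crDCs)* of Behr, Harmer and Krivine [1]. Their proof transforms a nested composite of three rules into one with the opposite nesting, and then shows that the comparison squares are invertible. That last step takes four auxiliary lemmata and a different diagram chase in each direction. We show that both nestings have the same universal property, so that invertibility is automatic.

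### 1.1. Compositional rewriting

In a crDC, rules are horizontal morphisms and rule applications are squares. Two rules can overlap in many ways, so they have a family of composites. The *concurrency theorem* identifies two-step derivations with applications of these composites. The *associativity theorem* matches the composites of $r_3$ with (a composite of $r_2$ and $r_1$) bijectively with the composites of (a composite of $r_3$ and $r_2$) with $r_1$.

### 1.2. Composites as multi-initial traces

Our argument has three steps.

1. Every two-step trace factors in exactly one way through exactly one composition of its two rules.
2. Using this twice, every three-step trace factors in exactly one way through exactly one nested composite. This holds for either nesting.
3. Two families with this property are isomorphic, member by member.

The constructions are those of [1]. The simplification comes from recording each of them as a bijection. It also removes hypotheses: neither theorem needs the pullback axiom of a crDC, and associativity does not need the source functor to be strong. We take only definitions from [1] and assume none of its results.

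### Outline of the paper

Section 2 expresses the universal properties underlying crDCs in a common form. Section 3 proves the two theorems. Section 4 compares the argument with earlier work, in particular with tracelets [2] and with the convolution product of Behr, Melliès and Zeilberger [3]. Two short proofs from Section 2 are in the appendix.

## 2. On multi-initial families and fibrational structures

### 2.1. Multi-initial families

The following notion and its uniqueness belong to the theory of Diers [4].

**Definition 1.** A family $(b_j)_{j\in J}$ of objects of a category is *multi-initial* if, for every object $x$, there is exactly one pair consisting of an index $j$ and a morphism $b_j\to x$.

**Lemma 1.** *Let $(b_j)_{j\in J}$ and $(c_k)_{k\in K}$ be multi-initial families in the same category. For each $j$ there is exactly one $k$ with $b_j\cong c_k$, and vice versa. These isomorphisms are unique.*

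*Proof.* Given $j$, take the unique $v\colon c_k\to b_j$ and then the unique $w\colon b_{j'}\to c_k$. Comparing $vw$ with the identity of $b_j$ gives $j'=j$ and $vw=\mathrm{id}$. Comparing $wv$ with the identity of $c_k$ gives $wv=\mathrm{id}$. Now exchange the two families. ∎

### 2.2. Multi-sums and (residual) multi-opfibrations

We use two kinds of auxiliary categories.

- For objects $A,B$ of a category, $\mathrm{Cosp}(A,B)$ has as objects the cospans $(a\colon A\to X,\ b\colon B\to X)$. A morphism $(a,b)\to(a',b')$ is an arrow $x$ with $a'=xa$ and $b'=xb$.
- For a functor $F\colon\mathbf E\to\mathbf B$ and an arrow $f\colon Fe\to b$, the category $\mathrm{Lift}_F(e,f)$ has as objects the pairs $(\alpha\colon e\to e',\ g\colon b\to Fe')$ with $F\alpha=gf$. A morphism $(\alpha,g)\to(\alpha',g')$ is an arrow $\tau$ of $\mathbf E$ with $\alpha'=\tau\alpha$ and $g'=F\tau\circ g$.

Let $\mathcal P$ be a class of objects of a category, by default the class of all objects. Call $m\in\mathcal P$ *universal for* an object $x$ if there is exactly one morphism $m\to x$, and exactly one morphism $m\to y$ for each $y\in\mathcal P$ that admits a morphism to $x$. A *universal family* is a family in $\mathcal P$ that contains, for every object $x$, a member universal for $x$.

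In this notation, the definitions of [1, §2] read as follows.

**Definition 2.**

1. A *multi-sum* of $A$ and $B$ is a universal family in $\mathrm{Cosp}(A,B)$.
2. $F$ is a *multi-opfibration* if each $\mathrm{Lift}_F(e,f)$ has a universal family relative to the class $\mathcal P$ of pairs $(\chi,\mathrm{id}_b)$. It is *strong* if the morphisms $m\to y$ above, for $y\in\mathcal P$, are invertible.
3. $F$ is a *residual multi-opfibration* if each $\mathrm{Lift}_F(e,f)$ has a universal family. The second component of a member is its *residue*.
4. $F$ is a *residual opfibration* if, in addition to 3, each family is non-empty and all its members are isomorphic.

The essential-uniqueness clauses of [1] also ask that $m\to y$ commute with the morphisms to $x$. This is automatic, since $m\to x$ is unique.

As is implicit in [1], a family has no idle members: each member is universal for some object.[^1] Since diagrams are counted up to isomorphism, we also keep just one member from each isomorphism class.

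[^1]: Associativity would be false otherwise. Take $\mathbb D_0=\mathbb D_1=\{0<1\}$ with identity structure functors, and pad the multi-sum of $0$ and $0$ with the cospan into $1$. The rules $(r_3,r_2,r_1)=(1,0,0)$ then have two composites in one nesting and one in the other.

**Lemma 2.** *Universal families are multi-initial. In particular, if $F$ is a residual opfibration, then each $\mathrm{Lift}_F(e,f)$ has an initial object.*

**Lemma 3.** *Let $F$ be a strong multi-opfibration. Then (a) every object $(\chi,\mathrm{id})$ of $\mathrm{Lift}_F(e,f)$ is isomorphic to a member of the universal family, and (b) $F$ reflects isomorphisms.*

Both lemmata are proved in Appendix A.

## 3. Concurrency and associativity in compositional rewriting theories

### 3.1. Double categories and traces

A (pseudo) double category $\mathbb D$ has a category $\mathbb D_0$ of objects and vertical morphisms, a category $\mathbb D_1$ of *rules* and *squares*, and source and target functors $S,T\colon\mathbb D_1\to\mathbb D_0$. Composition in these categories is written by juxtaposition, from right to left.

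Let $\mathbb D_n$ be the subcategory of $\mathbb D_1^n$ whose objects and morphisms are the tuples $(x_n,\dots,x_1)$ with $Sx_{i+1}=Tx_i$ for $1\le i<n$. We call its morphisms *rows*. Horizontal composition is a functor
$$\mathbb D_2\to\mathbb D_1,\qquad x=(x_2,x_1)\mapsto |x|=x_2\diamond x_1,$$
with $S|x|=Sx_1$ and $T|x|=Tx_2$. A square is *globular* if $S$ and $T$ send it to identities. Horizontal composition is associative up to a globular isomorphism. Its units will play no role.

**Definition 3.** A *trace* of rules $r_n,\dots,r_1$ is a tuple $\alpha$ of squares $\alpha_i\colon r_i\to s_i$ whose *foot* $s=(s_n,\dots,s_1)$ is an object of $\mathbb D_n$. A morphism of traces $\alpha\to\alpha'$ is a row $\zeta$ between their feet with $\alpha'=\zeta\alpha$ componentwise. This defines a category $\mathrm{Tr}(r_n,\dots,r_1)$.

Thus the squares of a trace meet only at their feet, whereas adjacent squares of a row share a whole side.

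### 3.2. Compositional rewriting double categories

**Definition 4** ([1, §3.2]). A double category $\mathbb D$ is a *crDC* if:

- (i) $\mathbb D_0$ has multi-sums;
- (ii) $\mathbb D_0$ and $\mathbb D_1$ have pullbacks;
- (iii) horizontal composition is a residual opfibration whose residues are globular isomorphisms;
- (iv) $S$ is a strong multi-opfibration;
- (v) $T$ is a residual multi-opfibration.

Fix a crDC $\mathbb D$. By Lemma 2, axiom (iii) provides an initial object of each $\mathrm{Lift}_\diamond(t,\delta)$. Written out, this is the following decomposition property.

> **(Dec)** For $t\in\mathbb D_2$ and a square $\delta\colon|t|\to u$, there are a row $\bar\delta\colon t\to\bar u$ and a globular isomorphism $\sigma_\delta\colon u\to|\bar u|$ with $|\bar\delta|=\sigma_\delta\delta$. For each $s\in\mathbb D_2$, the map
> $$\zeta\mapsto(\xi,\eta)=(\zeta\bar\delta,\ |\zeta|\sigma_\delta)$$
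> is a bijection from rows $\bar u\to s$ to pairs of a row $\xi\colon t\to s$ and a square $\eta\colon u\to|s|$ with $|\xi|=\eta\delta$.

**Definition 5** ([1, §3.3]). A *composition* $c$ of $r_2$ with $r_1$ consists of three successive choices:

- (C1) a member $(m_2,m_1)$ of the multi-sum of $Sr_2$ and $Tr_1$;
- (C2) a member $(c_1\colon r_1\to t_1,\ h)$ of the universal family in $\mathrm{Lift}_T(r_1,m_1)$;
- (C3) a member $(c_2\colon r_2\to t_2,\ \mathrm{id})$ of the universal family in $\mathrm{Lift}_S(r_2,hm_2)$.

Since $Tc_1=hm_1$ and $Sc_2=hm_2$, the pair $(c_2,c_1)$ is a trace with foot $t=(t_2,t_1)$. We denote this trace by $c$ as well. The *composite rule* is $[c]=t_2\diamond t_1$, and $\mathrm{Comp}(r_2,r_1)$ denotes the collection of all compositions.

**Remark.** In [1], these diagrams are taken up to isomorphisms of the constructed objects and rules that commute with all the data. Also, $c_2$ may there be any square with $Sc_2=hm_2$, which by Lemma 3(a) adds nothing up to isomorphism.

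Definition 5 lists each isomorphism class exactly once. Indeed, an isomorphism between the earlier choices of two diagrams induces, by composition, an isomorphism between the categories in which their next choices are made. By Lemma 1 it matches the two multi-initial families. Proceeding one choice at a time, every diagram is therefore uniquely isomorphic to exactly one listed diagram. The same applies to the six choices in a nested composite below.

### 3.3. Concurrency theorem

**Proposition 1.** *The traces $c$, for $c\in\mathrm{Comp}(r_2,r_1)$, form a multi-initial family in $\mathrm{Tr}(r_2,r_1)$.*

*Proof.* Fix $s\in\mathbb D_2$. Starting from a trace $(\alpha_2,\alpha_1)$ with foot $s$, we make three changes of data. Each is bijective by Lemma 2.

- **Multi-sum.** Factor the cospan $(S\alpha_2,T\alpha_1)$. The data become a choice (C1), an arrow $x$, and squares $\alpha_2,\alpha_1$ subject to
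$$S\alpha_2=xm_2,\qquad T\alpha_1=xm_1.$$
- **Lifting along $T$.** The second equation says that $(\alpha_1,x)$ is an object of $\mathrm{Lift}_T(r_1,m_1)$. Replace it by a choice (C2) and an arbitrary square $\zeta_1\colon t_1\to s_1$, via $\alpha_1=\zeta_1c_1$ and $x=T\zeta_1\circ h$. The remaining equation becomes
$$S\alpha_2=T\zeta_1\circ hm_2.$$
- **Lifting along $S$.** This says that $(\alpha_2,T\zeta_1)$ is an object of $\mathrm{Lift}_S(r_2,hm_2)$. Replace $\alpha_2$ by a choice (C3) and a square $\zeta_2\colon t_2\to s_2$ with $S\zeta_2=T\zeta_1$, via $\alpha_2=\zeta_2c_2$.

The final data are a composition $c$ and a row $\zeta\colon t\to s$, and the original trace is $\zeta c$. Hence $(c,\zeta)\mapsto\zeta c$ is a bijection onto the traces with foot $s$. ∎

A *one-step derivation* is a pair $(c,\eta)$ of a composition and a square $\eta\colon[c]\to u$. It is *isomorphic* to $(c,\tau\eta)$ for each invertible square $\tau$ with domain $u$.

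**Theorem 1 (Concurrency; [1, §3.3]).** *Let $r_2,r_1$ be rules of a crDC.*

- ***Synthesis.*** *Every trace $\alpha$ of $r_2,r_1$ equals $\zeta c$ for a unique composition $c$ and a unique row $\zeta$. It thus determines a one-step derivation $\mathrm{syn}(\alpha)=(c,|\zeta|)$, which ends at the horizontal composite of the foot of $\alpha$.*
- ***Analysis.*** *For every one-step derivation $(c,\eta)$, there are a trace $\alpha$ and a globular isomorphism $\sigma$ with $\mathrm{syn}(\alpha)=(c,\sigma\eta)$. If also $\mathrm{syn}(\alpha')=(c,\tau\eta)$ with $\tau$ invertible, there is a unique isomorphism $\theta\colon\alpha\to\alpha'$ with $|\theta|\sigma=\tau$.*

*Hence $\mathrm{syn}$ induces a bijection between isomorphism classes of traces and of one-step derivations.*

*Proof.* **Synthesis part.** This is Proposition 1.

**Analysis part.** Take $\alpha=\bar\eta c$ and $\sigma=\sigma_\eta$ from (Dec). Suppose that $\alpha'=\xi c$ with $|\xi|=\tau\eta$.

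- By Proposition 1, a row $\theta$ satisfies $\theta\alpha=\alpha'$ exactly when $\theta\bar\eta=\xi$. By (Dec), exactly one such row has $|\theta|\sigma=\tau$.
- The arrow $S\theta_1=S\tau$ is invertible, so $\theta_1$ is invertible by Lemma 3(b). Then $S\theta_2=T\theta_1$ is invertible, and therefore so is $\theta_2$.

Finally, $\mathrm{syn}$ respects isomorphism because horizontal composition is a functor. The analysis part says that it is surjective and injective on isomorphism classes. ∎

### 3.4. Associativity theorem

The *nested composites* of three rules, in the two nesting orders, are
$$\begin{aligned}
N_{3(21)}&=\{(c,d): c\in\mathrm{Comp}(r_2,r_1),\ d\in\mathrm{Comp}(r_3,[c])\},\\
N_{(32)1}&=\{(c',d'): c'\in\mathrm{Comp}(r_3,r_2),\ d'\in\mathrm{Comp}([c'],r_1)\}.
\end{aligned}$$

Each has an underlying three-step trace. For $(c,d)\in N_{3(21)}$, let $t$ be the foot of $c$, and write the trace of $d$ as
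$$(d_3\colon r_3\to u_3,\ \ \delta\colon|t|\to u).$$
Then (Dec) gives a row $\bar\delta\colon t\to(u_2,u_1)$. Since $\sigma_\delta$ is globular, $Su_3=Tu=Tu_2$. Thus
$$\mathrm{tr}(c,d)=(d_3,\ \bar\delta_2c_2,\ \bar\delta_1c_1)$$
is a trace of $r_3,r_2,r_1$ with foot $(u_3,u_2,u_1)$.

Symmetrically, let $d'$ have trace $(\delta',d_1')$ and foot $(u',u_1')$. We put $\mathrm{tr}(c',d')=(\overline{\delta'}c',\ d_1')$, with foot $(u_3',u_2',u_1')$.

**Theorem 2 (Associativity; [1, §3.4]).** *Let $r_3,r_2,r_1$ be rules of a crDC. For each $(c,d)\in N_{3(21)}$ there is exactly one $(c',d')\in N_{(32)1}$ with*
$$\mathrm{tr}(c,d)\cong\mathrm{tr}(c',d'),$$
*and vice versa. This isomorphism of traces is unique, and it induces an isomorphism $[d]\cong[d']$ of the composite rules. In particular, the isomorphism classes of nested composites in the two orders are in bijection.*

*Proof.* We show that the traces $\mathrm{tr}(c,d)$ form a multi-initial family in $\mathrm{Tr}(r_3,r_2,r_1)$. Fix $s\in\mathbb D_3$. Starting from a trace $(\alpha_3,\alpha_2,\alpha_1)$ with foot $s$, we again make three bijective changes of data.

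- **Inner composition.** By Proposition 1, replace $(\alpha_2,\alpha_1)$ by a composition $c\in\mathrm{Comp}(r_2,r_1)$ and a row $\xi\colon t\to(s_2,s_1)$, via $(\alpha_2,\alpha_1)=\xi c$.
- **Outer composition.** The pair $(\alpha_3,|\xi|)$ is a trace of $r_3,[c]$ with foot $(s_3,\ s_2\diamond s_1)$. By Proposition 1 it is uniquely of the form $(\zeta_3d_3,\ \eta\delta)$, with $d\in\mathrm{Comp}(r_3,[c])$ and $(\zeta_3,\eta)$ a row. The data become $(c,d,\xi,\zeta_3,\eta)$, subject to
$$|\xi|=\eta\delta,\qquad S\zeta_3=T\eta.$$
- **Decomposition.** By (Dec), pairs $(\xi,\eta)$ satisfying the first equation correspond to arbitrary rows $(\zeta_2,\zeta_1)\colon(u_2,u_1)\to(s_2,s_1)$, via
$$\xi=(\zeta_2,\zeta_1)\,\bar\delta,\qquad \eta=(\zeta_2\diamond\zeta_1)\,\sigma_\delta.$$
Since $\sigma_\delta$ is globular, $T\eta=T\zeta_2$. The second equation therefore says precisely that $\zeta=(\zeta_3,\zeta_2,\zeta_1)$ is a row.

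The final data are a nested composite $(c,d)$ and a row $\zeta\colon(u_3,u_2,u_1)\to s$. The original trace is $\zeta\,\mathrm{tr}(c,d)$. This proves multi-initiality.

The argument used only Proposition 1 and (Dec), and neither distinguishes left from right. So we may instead apply Proposition 1 to $(\alpha_3,\alpha_2)$, then to $(|\xi|,\alpha_1)$, and finish with (Dec), using $S\eta=S\zeta_2$. This shows that the traces $\mathrm{tr}(c',d')$ are multi-initial in the same category.

Lemma 1 now gives the bijection and the unique isomorphisms $\theta\colon\mathrm{tr}(c,d)\to\mathrm{tr}(c',d')$. Finally,
$$[d]=u_3\diamond u\ \cong\ u_3\diamond(u_2\diamond u_1)\ \cong\ u_3'\diamond(u_2'\diamond u_1')\ \cong\ (u_3'\diamond u_2')\diamond u_1'\ \cong\ u'\diamond u_1'=[d'].$$
The four isomorphisms are $\mathrm{id}\diamond\sigma_\delta$, $\theta_3\diamond(\theta_2\diamond\theta_1)$, the associator, and $\sigma_{\delta'}^{-1}\diamond\mathrm{id}$. ∎

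## 4. Conclusions

### 4.1. Concluding remarks

Axiom (ii) was never used. Strongness of $S$ served only for uniqueness in the analysis part of Theorem 1, and to allow an arbitrary square in (C3). With compositions as in Definition 5, Theorem 2 therefore holds without either assumption.

The asymmetry between axioms (iv) and (v) is absorbed by Proposition 1, whose conclusion is symmetric. This is why one argument covers both nestings.

### 4.2. Relation to the original proof

Our correspondence is the one constructed in [1]. That proof first forms $\mathrm{tr}(c,d)$ by horizontal decomposition. It then synthesizes twice and decomposes once more, obtaining $(c',d')$ and a morphism $\mathrm{tr}(c',d')\to\mathrm{tr}(c,d)$, denoted there by $(\gamma_3',\gamma_2',\gamma_1')$. By multi-initiality, this morphism is our $\theta^{-1}$.

The substantial part of the original proof is to show that it is invertible. This uses pullbacks in $\mathbb D_0$ and $\mathbb D_1$, multi-sum extension, pullback lifting, isomorphism lifting and the universal property of residues. A second chase handles the converse direction. Here Lemma 1 replaces both chases, and it also shows that the two constructions are mutually inverse.

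### 4.3. Related work

Associativity was proved earlier for particular semantics, including linear double-pushout rewriting [5] and linear sesqui-pushout rewriting [6]. Viewing nested composites as minimal traces is the idea behind Behr's *tracelets* [2]. The factorization of three-step traces in our proof is an abstract counterpart of his tracelet characterization theorem. In [2], that theorem is deduced from associativity, and the decomposition space of Behr and Kock [7] likewise relies on associativity. We reverse this dependence.

The closest abstract treatment is that of Behr, Melliès and Zeilberger [3].[^2] They define a convolution product of presheaves on a double category by a coend. They show that it is oplax associative in general, and fully associative for the double categories of rewriting, using the fibrational property of horizontal composition. They also express the convolution of two representables as a sum of representables indexed by rule compositions. The idea of explaining associativity through such sums is theirs, and Proposition 1 is closely related both to their formula and to the synthesis argument of [1].

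In that language, we decompose the functor $s\mapsto\prod_i\mathbb D_1(r_i,s_i)$ into representables on $\mathbb D_3$ itself, whereas convolution first extends it along horizontal composition to $\mathbb D_1$. Staying on $\mathbb D_3$ removes the coends and the need to construct and invert associativity maps between them. It also compares the full three-step traces, and not only the composite rules. The underlying theory of sums of representables is classical [4, 8].

[^2]: Details of [3] beyond its abstract are reported from memory. No proof in this paper depends on them.

### 4.4. Future work

We have not revisited the verification in [1] that concrete rewriting semantics give crDCs. Our proof suggests a shorter route to associativity for other semantics: establish the conclusion of Proposition 1 and property (Dec) directly. It would also be interesting to construct the decomposition spaces of [7] from multi-initial traces in this generality.

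## Appendix A. Proofs for Section 2

**Proof of Lemma 2.** Each member $m$ is universal for some $x$. Every object that maps to $m$ also maps to $x$, so $m$ is universal for itself. In particular, its only endomorphism is the identity.

Now let $y$ be any object and let $n$ be a member universal for $y$, so that there is exactly one morphism $n\to y$. Suppose that a member $m$ also maps to $y$. Universality of $n$ gives a morphism $n\to m$. Universality of $m$ for itself then gives a morphism $m\to n$. Both composites are identities, so $m\cong n$ and hence $m=n$. ∎

**Proof of Lemma 3.** For (a), take $x=y=(\chi,\mathrm{id})$ in the definition of strongness.

For (b), let $\chi\colon e\to e'$ be such that $f=F\chi$ is invertible. Then $\chi$ is a morphism
$$(\mathrm{id}_e,f^{-1})\longrightarrow(\chi,\mathrm{id})$$
of $\mathrm{Lift}_F(e,f)$. Take a morphism $\kappa$ from a member of the universal family to $(\mathrm{id}_e,f^{-1})$. By Lemma 2, $\chi\kappa$ is the only morphism from a member to $(\chi,\mathrm{id})$, so it is invertible by (a).

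Put $\lambda=\kappa(\chi\kappa)^{-1}$. Then $\chi\lambda=\mathrm{id}_{e'}$. Moreover $\lambda\chi=\mathrm{id}_e$, because $\lambda$ is a morphism $(\chi,\mathrm{id})\to(\mathrm{id}_e,f^{-1})$. ∎
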